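\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rhom}[3]{\mathrm{Hom}_{#1}(#2,#3)}
\newcommand{\oan}[1]{\Omega^{#1}\!A}
\newcommand{\obn}[1]{\Omega^{#1}\!B}
\newcommand{\oa}{\Omega A}
\newcommand{\ob}{\Omega B}
\newcommand{\ot}{\otimes}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\swapnumbers
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{statement}[proposition]{}
\numberwithin{equation}{section}

\begin{document}

\title{Induction of hom-connections from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brzezi\'nski's theorem on the induction of hom-connections by differentiable bimodules is derived from a one-line identity. The two assertions of the theorem, that the induced map is well defined and that it obeys the Leibniz rule, are this identity read for the right and for the left action on the bimodule. With signs inserted, the same identity yields the extension to higher forms and the curvature formulae.
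\end{abstract}
\maketitle

\section{Introduction}
Hom-connections were introduced by Brzezi\'nski \cite{Brz:con} as counterparts of non-commutative connections in which the hom-functor takes the place of the tensor product. They generalise the right connections of Manin and lead to non-commutative integral forms; see \cite{BrzElK:int}. The main theorem of \cite{Brz:con}, Theorem~2.7, says that a differentiable bimodule $E$ carries a hom-connection on a module $M$ to one on $\rhom AEM$. The hom-connections attached there to left connections, to strong connections and to maps of differential graded algebras all come from this theorem.

The only earlier proof known to us is the original one. It is already short, and consists of two separate computations. The first expands two Leibniz rules and cancels their correction terms, in order to show that the induced map takes values in $\rhom AEM$. The second verifies the Leibniz rule for the induced map.

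The purpose of this note is to show that one computation is enough. Once the twist of $E$ is written as a product, the left and right Leibniz rules of $E$ become the same rule, and the formula for the induced map becomes the expression that occurs in the definition of a hom-connection. Evaluating this expression on a product proves both halves of the theorem at once. There are no terms to cancel, no auxiliary modules are constructed, and no earlier result is used. For products of two elements of one differential graded algebra, the identity in question is \cite[Lemma~3.2]{Brz:con}, which is proved there after the theorem and is not applied to it. Our observation is that the identity needs only associativity and the product rule, so that it holds for both actions on $E$.

Section~2 contains the theorem and its complete proof. Section~3, on which that proof does not depend, applies the same argument to higher forms and curvature.

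Algebras are associative and unital over a field $k$. We write $\oa$ and $\ob$ for non-negatively graded differential graded algebras with degree zero parts $A$ and $B$, and $\mathrm{Hom}_A$ for right $A$-linear maps. A dot always denotes precomposition with left multiplication,
$$
(h\cdot x)(\xi):=h(x\xi).
$$
In particular, this formula defines all the right module structures on spaces of homomorphisms below.

\section{Induced hom-connections}

\begin{definition}[{\cite[Definition~2.1]{Brz:con}}]
A {\em hom-connection} on a right $A$-module $M$, with respect to $\oa$, is a $k$-linear map $\nabla_0:\rhom A{\oan 1}M\to M$ satisfying
\begin{equation}\label{eq.hom}
\nabla_0(g\cdot a)-g(da)=\nabla_0(g)a,
\end{equation}
for all $g\in\rhom A{\oan 1}M$ and $a\in A$.
\end{definition}

\begin{statement}\label{main}
The following notion, due to Beggs and Brzezi\'nski \cite[Definition~2.10]{BegBrz:ser}, extends the bimodule connections of \cite{Mou:lin}, \cite{DubMas:fir}. A {\em differentiable $(\ob,\oa)$-bimodule} consists of a $(B,A)$-bimodule $E$, a $k$-linear map $\nabla^0:E\to\obn 1\ot_BE$ and a $(B,A)$-bimodule map $\sigma:E\ot_A\oan 1\to\obn 1\ot_BE$ such that
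$$
\nabla^0(be)=db\ot_Be+b\nabla^0(e),\qquad
\nabla^0(ea)=\nabla^0(e)a+\sigma(e\ot_Ada),
$$
for all $b\in B$, $e\in E$, $a\in A$. Put $\sigma_e(\omega)=\sigma(e\ot_A\omega)$, and identify the right $B$-modules
$$
\rhom B{\obn 1}{\rhom AEM}\simeq\rhom A{\obn 1\ot_BE}M
$$
by $f(\eta)(e)=f(\eta\ot_Be)$.
\medskip

\noindent{\bf Theorem} (\cite[Theorem~2.7]{Brz:con}){\bf .}
{\em If $(E,\nabla^0,\sigma)$ is a differentiable $(\ob,\oa)$-bimodule and $\nabla_0$ is a hom-connection on a right $A$-module $M$, then
$$
\nabla_0^E(f)(e):=\nabla_0(f\circ\sigma_e)-f(\nabla^0(e)),
$$
where $f\in\rhom A{\obn 1\ot_BE}M$ and $e\in E$, defines a hom-connection on $\rhom AEM$ with respect to $\ob$.}

\begin{proof}
Write $de$ for $\nabla^0(e)$, $\eta e$ for $\eta\ot_Be$ and $e\omega$ for $\sigma(e\ot_A\omega)$. Let $(x,y)$ be either $(b,e)$ or $(e,a)$. In both cases the axioms for $E$ give
$$
d(xy)=(dx)y+x\,dy,\qquad (xy)\omega=x(y\omega)\quad(\omega\in\oan 1).
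$$
Set $\pair hz:=\nabla_0(h\cdot z)-h(dz)$. Thus $\pair fe=\nabla_0^E(f)(e)$, while $\pair ga=\nabla_0(g)a$ for $g$ and $a$ as in \eqref{eq.hom}. Then
\begin{equation}\label{eq.key}
\pair f{xy}=\nabla_0((f\cdot x)\cdot y)-f(x\,dy)-f((dx)y)
=\pair{f\cdot x}y-f((dx)y).
\end{equation}
For $(x,y)=(e,a)$ the right hand side is $\nabla_0(f\cdot e)a-f(de)a=\pair fe a$, so $\nabla_0^E(f)$ is right $A$-linear. For $(x,y)=(b,e)$, equation \eqref{eq.key} is the rule \eqref{eq.hom} for the $k$-linear map $\nabla_0^E$, evaluated at $e$.
\end{proof}
\end{statement}

\begin{statement}
The reason why the two cases behave alike is that $be$ and $ea$ are products in one algebra. In the notation of the proof, the axioms for $E$ make
$$
d:\begin{pmatrix}B&E\\0&A\end{pmatrix}\longrightarrow
\begin{pmatrix}\obn 1&\obn 1\ot_BE\\0&\oan 1\end{pmatrix}
$$
a derivation from a triangular matrix algebra to a bimodule over it. Encoding a pair of Leibniz rules in this way is familiar from the study of triangular algebras; cf.\ \cite{ForMar:der}. This picture motivates the notation but is not used in the proof.
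\end{statement}

\section{Higher forms and curvature}

\begin{statement}\label{higher}
Fix a hom-connection $(M,\nabla_0)$. Let $X=\bigoplus_{n\geq0}X^n$ be a graded right $\oa$-module with a $k$-linear map $d$ of degree one such that
\begin{equation}\label{eq.leib}
d(xy)=(dx)y+(-1)^mx\,dy,
\end{equation}
for all $x\in X^m$ and $y\in\oan n$. We do not require $d^2=0$ on $X$. For $z\in X^n$ and $f\in\rhom A{X^{n+1}}M$, define
$$
(\partial f)(z)=\pair fz:=\nabla_0(f\cdot z)-(-1)^nf(dz).
$$
When $X=\oa$, these are the maps $\nabla_n$ of \cite[3.1]{Brz:con}, with $\rhom AAM$ identified with $M$ for $n=0$. The {\em curvature} of $\nabla_0$ is $F=\nabla_0\circ\nabla_1$, and $\nabla_0$ is {\em flat} if $F=0$.

For $x$, $y$ as in \eqref{eq.leib} and $f\in\rhom A{X^{m+n+1}}M$, the identity \eqref{eq.key} becomes
\begin{equation}\label{eq.graded}
\begin{split}
\pair f{xy}&=\nabla_0((f\cdot x)\cdot y)-(-1)^nf(x\,dy)-(-1)^{m+n}f((dx)y)\\
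&=\pair{f\cdot x}y-(-1)^{m+n}f((dx)y).
\end{split}
\end{equation}
Taking $y\in A$ shows, as before, that $\partial f$ is right $A$-linear, so $\partial$ can be iterated. Taking $X=\oa$ gives \cite[Lemma~3.2]{Brz:con}. The square of $\partial$ is a difference of curvatures, as is usual for homomorphisms between curved differential modules; cf.\ \cite{Pos:rel}.
\end{statement}

\begin{proposition}\label{prop.curv}
For all $x\in X^m$ and $f\in\rhom A{X^{m+2}}M$,
$$
(\partial^2f)(x)=F(f\cdot x)-f(d^2x).
$$
\end{proposition}

\begin{proof}
Equation \eqref{eq.graded} with $n=1$ and the definition of $\partial$ give, respectively,
\begin{align*}
(\partial f)\cdot x&=\nabla_1(f\cdot x)+(-1)^mf\cdot dx,\\
(\partial f)(dx)&=\nabla_0(f\cdot dx)+(-1)^mf(d^2x).
\end{align*}
Substitute these into $(\partial^2f)(x)=\nabla_0((\partial f)\cdot x)-(-1)^m(\partial f)(dx)$.
\end{proof}

\begin{statement}
For $X=\oa$, Proposition~\ref{prop.curv} reads $(\partial^2f)(\omega)=F(f\cdot\omega)$. Since $(f\cdot a)\cdot\omega=f\cdot(a\omega)$, it follows that $\partial^2$ is right $A$-linear. These are the two assertions of \cite[Proposition~3.3]{Brz:con}. In particular, the maps $\nabla_n$ of a flat hom-connection form a chain complex.
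\end{statement}

\begin{statement}
Let $(E,\nabla^0,\sigma)$ be as in \ref{main}, and equip $X=\ob\ot_BE$ with the map
$$
d(\eta\ot_Be)=d\eta\ot_Be+(-1)^m\eta\nabla^0(e),\qquad\eta\in\obn m.
$$
Suppose that the products $ea$ and $e\omega=\sigma(e\ot_A\omega)$ extend to a right action of $\oa$ which makes $X$ a graded $(\ob,\oa)$-bimodule satisfying \eqref{eq.leib}. Conditions of this kind are used for ordinary connections in \cite{BegBrz:ser} and \cite[Definition~4.10]{BegMaj:qua}.
\medskip

\noindent{\bf Corollary.} {\em Under this assumption, the curvature $F^E$ of $\nabla_0^E$ is given by
$$
F^E(f)(e)=F(f\cdot e)-f(R(e)),
$$
for all $f\in\rhom A{\obn 2\ot_BE}M$ and $e\in E$, where $R=d^2|_E$ is the curvature of $\nabla^0$. Hence $\nabla_0^E$ is flat whenever $\nabla_0$ and $\nabla^0$ are flat.}

\begin{proof}
The rule \eqref{eq.leib} holds for $(x,y)=(\eta,e)\in\obn 1\times E$ by the definition of $d$ on $X$. Therefore so does \eqref{eq.graded}, which gives
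$$
(\partial f)(\eta\ot_Be)=\nabla_0^E(f\cdot\eta)(e)+f(d\eta)(e)=\nabla_1^E(f)(\eta)(e).
$$
Thus both $\nabla_1^E$ and $\nabla_0^E$ coincide with $\partial$, and Proposition~\ref{prop.curv} applies with $m=0$.
\end{proof}

For a map of differential graded algebras $\theta:\oa\to\ob$, take $E=B$ and $X=\ob$, with its own differential and the action $\eta\omega=\eta\,\theta(\omega)$. Then $R=0$, and the corollary reduces to \cite[Proposition~3.8]{Brz:con}.
\end{statement}

\end{document}
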